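\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Calabi--Yau Threefolds of Type K in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
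\maketitle

\begin{abstract}
Hashimoto and Kanazawa proved that complex Calabi--Yau threefolds of type K fall into eight deformation classes. We classify these threefolds over an algebraically closed field of any characteristic $p$, where type K means that the largest irregularity of a finite \'etale covering is one. There are eight classes if $p\neq2$ and six if $p=2$. Every such threefold lifts to the Witt vectors. For $p=2,3,5$, some of the classes have no \'etale covering by the product of a K3 surface and an elliptic curve.
\end{abstract}

\section{Introduction}

We study Calabi--Yau threefolds of type K over an algebraically closed field $k$ of characteristic $p\geq0$. By a Calabi--Yau threefold we mean a smooth projective threefold $X$ with $K_X\equiv0$ and $b_1(X)=0$. Over $\C$ this is the usual notion. For $p>0$ it is weaker than asking that $\omega_X\cong\OO_X$ and $H^1(X,\OO_X)=0$.

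Let $\hat q(X)$ be the maximum of $q(X')=\dim\Alb(X')$ over the connected finite \'etale coverings $X'\to X$. We say that $X$ is \emph{of type K} if $\hat q(X)=1$. Over $\C$, by the Beauville--Bogomolov decomposition, this means that $X$ is an \'etale quotient of the product of a K3 surface and an elliptic curve. In every characteristic, the other Calabi--Yau threefolds with $\hat q>0$ are \'etale quotients of abelian threefolds (Proposition \ref{dichotomy}). Deformation equivalence is generated by smooth projective families, over connected $k$-varieties, whose geometric fibers are of type K. We prove the following classification.

\begin{Thm}[Theorem \ref{main}]
The number of deformation classes of Calabi--Yau threefolds of type K over $k$ is eight if $p\ne2$ and six if $p=2$. Each such threefold is a free quotient $(S\times E)/(H\rtimes C_2)$, where $S$ is a possibly singular surface, $E$ is an elliptic curve, and $H$ is one of the group schemes
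\[
1,\quad \mu_2,\quad \mu_3,\quad \mu_4,\quad \mu_5,\quad \mu_6,\quad \mu_2\times\mu_2,\quad \mu_2\times\mu_4 .
\]
The classes correspond bijectively to these group schemes, the last two being omitted when $p=2$.
\end{Thm}

Over $\C$, Oguiso and Sakurai \cite{OS} found the form of the possible groups. Hashimoto and Kanazawa \cite{HK} determined the groups that occur and showed that each gives a single deformation class. Their theorem is the case $k=\C$ of ours, and we use it as an input. Its proof rests on the Beauville--Bogomolov decomposition and the complex period map.

In characteristic $p$ we start from the description of Albanese fibrations by Chen, Wang and Zhang \cite{CWZ}, which builds on work of Patakfalvi and Zdanowicz \cite{PZ} and of Ejiri and Patakfalvi \cite{EP}. It presents an \'etale covering of $X$ as $(S\times E)/H$, but identifies neither the surface $S$, which could be non-normal, nor the finite group scheme $H$. Our task is to determine both, and to show that the resulting families are connected. For $H=1$ the connectedness is a statement about Enriques surfaces, whose moduli in all characteristics were studied by Liedtke \cite{Li}.

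The classification has the following consequences.

\begin{Thm}[Theorem \ref{properties}]
Let $X$ be a Calabi--Yau threefold of type K in characteristic $p>0$. Then $\omega_X\cong\OO_X$, and $X$ has a smooth projective lifting to $W(k)$. It is an \'etale quotient of the product of a K3 surface and an elliptic curve if and only if $p\nmid|H|$.
\end{Thm}

Takamatsu \cite{Ta} has shown that quasi-$F$-split strict Calabi--Yau threefolds lift to $W(k)$ when $p$ is odd. For type K we need no hypothesis on the Frobenius or on $p$. We do not classify quotients of abelian threefolds, and we do not know whether an infinite \'etale fundamental group forces $\hat q>0$ when $p>0$.

\subsection*{Structure of Paper}
Section 2 collects results on K3 surfaces and Albanese morphisms. Section 3 constructs the families and proves the classification, assuming a structure result, Lemma \ref{key} (Key Lemma). Section 4 proves the Key Lemma. Section 5 derives some properties of the threefolds.

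\section{K3 Surfaces and Albanese Morphisms}

\subsection{K3 Surfaces with a Free Involution}

An \emph{RDP K3 surface} is a projective surface $Y$ with at most rational double points whose minimal resolution $\widetilde Y$ is a K3 surface. We write $U$ for its smooth locus and $\omega$ for a generator of $H^0(\omega_Y)$. There is an exact sequence
\begin{equation}\label{loccoh}
0\to H^1(U,\OO_U)\to\bigoplus_{y\in\Sing Y}H^2_y(\OO_Y)\to H^2(Y,\OO_Y).
\end{equation}
Let $\iota$ be a fixed point free involution of $Y$, and put $T=Y/\iota$. The minimal resolution $\widetilde T$ is an Enriques surface, so $\Num(\widetilde T)$ is unimodular of signature $(1,9)$; see \cite{CDL}. The number $r$ of exceptional curves of $\widetilde T\to T$ is therefore at most $9$. We have $\iota^*\omega=-\omega$. This is automatic for $p=2$, and otherwise follows from $\chi(\OO_T)=1$.

We denote the Frobenius by $F$ and the Cartier operator by $\mathcal C$. Part (2) of the next lemma goes back to Crew \cite{Cr}. The use of \eqref{loccoh} to study wild quotients of K3 surfaces follows Dolgachev--Keum \cite{DK} and Matsumoto \cite{Mat}.

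\begin{Lem}\label{enr}
\begin{enumerate}
\item The pullback $H^2(T,\OO_T)\to H^2(Y,\OO_Y)$ is zero.
\item If $p=2$, then $\mathcal C\omega\ne0$. Thus $Y$ is Frobenius split and $\widetilde Y$ is ordinary.
\item If $p>0$ and $\zeta\in H^1(U,\OO_U)$ satisfies $F\zeta=0$ and $\iota^*\zeta=-\zeta$, then $\zeta=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The dual map sends $\omega$ to $\omega+\iota^*\omega=0$.

(2) Since $H^1(\OO_Y)=0$, the Hochschild--Serre spectral sequence embeds $H^2(C_2,\mathbb F_2)\otimes k$ in $H^2(\OO_T)$, compatibly with $F$. So $F$ is non-zero on $H^2(\OO_T)$. Dually, $\mathcal C$ is non-zero on $H^0(\omega_T)=k\omega$.

(3) For $p=2$ this follows from (2), so let $p$ be odd. At an $F$-pure point, $F$ is injective on $H^2_y(\OO_Y)$. By Artin's list \cite{Ar} and Fedder's criterion \cite{Fe}, the remaining rational double points have equation $h=x_3^2+f=0$, where
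\begin{align*}
p=3:&\quad f=x_1^3+x_2^4,\quad x_1^3+x_1x_2^3,\quad x_1^3+x_2^5,\quad x_1^3+x_2^5+x_1^2x_2^3;\\
p=5:&\quad f=x_1^3+x_2^5.
\end{align*}
Write $h^{p-1}=\sum h_\alpha^px^\alpha$ with $0\le\alpha_i<p$. The kernel of $F$ on $H^2_y(\OO_Y)$ is Matlis dual to $\widehat\OO_{Y,y}/(h_\alpha)_\alpha$. The terms $x_3^4+2x_3^2f$ for $p=3$, and $x_3^8+6x_3^4f^2$ for $p=5$, show that the $h_\alpha$ generate the maximal ideal. Hence this kernel is the socle. It maps isomorphically onto $H^2(\OO_Y)$, because $\omega$ generates $\omega_Y$ at $y$.

These singularities have type $E_6$, $E_7$ or $E_8$, so $T$ has at most one of them. If $\zeta\ne0$, it therefore has exactly two non-zero components in \eqref{loccoh}, namely $\zeta_y$ and $-\iota^*\zeta_y$. As $\iota$ acts by $-1$ on $H^2(\OO_Y)$, both have the same image $e\neq0$ there. Exactness gives $2e=0$, a contradiction.
\end{proof}

\begin{Lem}\label{wild}
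Let $p>0$ and $\Gamma=C_p\rtimes C_2$, with $C_2$ acting by inversion. There is no action of $\Gamma$ on an RDP K3 surface $Y$ for which $C_p$ has finitely many fixed points and the elements of $\Gamma\setminus C_p$ have none.
\end{Lem}

\begin{proof}
Suppose there is one, and let $d_n$ be the dimension of the equivariant cohomology group $H^n_\Gamma(Y,\OO_Y)$. For $\Gamma'=\Gamma$ or $C_p$, the higher direct images of $\OO$ under $[Y/\Gamma']\to Y/\Gamma'$ have finite support. Hence
\[
H^n_{\Gamma'}(Y,\OO_Y)=\bigoplus_{y\in Y^{C_p}/\Gamma'}H^n(C_p,\widehat\OO_{Y,y})\qquad(n\ge3).
\]
It follows that $d_3=d_5$ and $2d_3=\dim H^3_{C_p}(Y,\OO_Y)$. On the other hand, $\epsilon=H^2(\OO_Y)$ is the sign character, and there is an exact sequence
\[
H^{n-3}(\Gamma',\epsilon)\to H^n(\Gamma',k)\to H^n_{\Gamma'}(Y,\OO_Y)\to H^{n-2}(\Gamma',\epsilon).
\]
If $p$ is odd, inversion acts on $H^n(C_p,k)$ by $(-1)^{\lceil n/2\rceil}$. The sequence then gives $d_3\ge1$ and $d_5=0$. If $p=2$, then $\dim H^3(\Gamma,k)=4$, so $d_3\ge3$, whereas $\dim H^3_{C_2}(Y,\OO_Y)\le2$. Both cases are impossible.
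\end{proof}

The following count of moduli is a standard argument; compare \cite[\S2]{Og}.

\begin{Lem}\label{count}
Let $Z$ be a K3 surface over an algebraically closed field $K\supset k$. Let $d$ be the least transcendence degree over $k$ of an algebraically closed field of definition of $Z$.
\begin{enumerate}
\item The image of $c_1\colon\Pic(Z)\otimes K\to H^1(\Omega_Z^1)$ has dimension at most $20-d$.
\item If $p>0$ and $d>0$, then $c_1$ is injective on $\Pic(Z)\otimes\mathbb F_p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Polarize $Z$, and take the reduced closure of its point in an \'etale chart of the moduli stack. This exhibits $Z$ as a geometric generic fiber of a family over a smooth $k$-variety of dimension at least $d$, with injective Kodaira--Spencer map. The Picard scheme is unramified, so after an \'etale base change all line bundles on $Z$ extend to the family. Their Chern classes annihilate the Kodaira--Spencer image under Serre duality, which gives (1).

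A line bundle not divisible by $p$ has non-zero de Rham Chern class \cite[Corollary 1.4]{Og}. If its class in $H^1(\Omega^1_Z)$ vanishes, the de Rham class is a horizontal generator of $H^0(\Omega_Z^2)$. Then the Kodaira--Spencer map is zero and $d=0$.
\end{proof}

\subsection{Albanese Morphisms}

\begin{Thm}[{\cite[Theorem 1.1]{EP}, \cite[Theorem 1.1]{CWZ}}]\label{alb}
Let $X'$ be a smooth projective threefold with $K_{X'}\equiv0$. Its Albanese morphism is surjective, and the following hold.
\begin{enumerate}
\item If $q(X')=1$, the Albanese morphism is a fibration and $X'\cong(S\times E)/H$. Here $S$ is a general fiber, $E$ is an elliptic curve, and $H\subset E$ is a finite subgroup scheme acting diagonally.
\item If $q(X')=2$, then either $X'$ has an \'etale covering by an abelian threefold, or every reduced Albanese fiber is an irreducible rational curve.
\item If $q(X')=3$, then $X'$ is an abelian threefold.
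\end{enumerate}
\end{Thm}

For $p=0$ this is classical. The first alternative in (2) is case (C1) of \cite{CWZ}. The second covers cases (C2) and (C3), in which the normalized Frobenius base change is a smooth $\PP^1$-fibration. In (1), the surface $S$ is integral because the base is a curve \cite[Corollary 7.3]{Ba}. Dividing $H$ and $E$ by the kernel of the action, we always assume that $H$ acts faithfully on $S$.

\section{Classification}

In this section we prove the main theorem.

\begin{Thm}\label{main}
Every Calabi--Yau threefold of type K is of the form $(S\times E)/(H\rtimes C_2)$, for a Calabi--Yau action on $S$ (Definition \ref{action}) and an embedding of $H$ in an elliptic curve $E$. The group schemes that occur are $H=\mu_n$ $(1\le n\le6)$ and, if $p\ne2$, also $\mu_2\times\mu_2$ and $\mu_2\times\mu_4$. Two such threefolds are deformation equivalent if and only if their group schemes are isomorphic.
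\end{Thm}

The proof has four steps.
\begin{enumerate}
\item The problem is reduced to Calabi--Yau actions on surfaces (Key Lemma).
\item We construct these actions on double coverings of $\PP^1\times\PP^1$ in every characteristic.
\item We show that Calabi--Yau actions are unobstructed, so that the complex classification applies to a lifting.
\item We show that a generic Calabi--Yau action in characteristic $p$ inherits the double covering from its lifting.
\end{enumerate}

\subsection{Calabi--Yau Actions}

Let $A$ be a finite abelian group generated by two elements, with cyclic $p$-part if $p>0$. Let $H$ be the diagonalizable group scheme with character group $A$. The conditions on $A$ say that $H$ embeds in some elliptic curve over $k$. Put $G=H\rtimes\langle\iota\rangle$, where $\iota$ has order two and inverts $H$. The next definition extends \cite[Definition 3.6]{HK}.

\begin{Def}\label{action}
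An action of $G$ on an integral projective surface $S$ is a Calabi--Yau action if:
\begin{enumerate}
\item $H$ acts faithfully and the stack $[S/H]$ is smooth;
\item $\omega_S$ is generated by an $H$-invariant section;
\item $H^1(S,\OO_S)=0$;
\item $\iota$ acts freely on $Y=S/H$.
\end{enumerate}
\end{Def}

By (1), $S$ is a local complete intersection. Moreover, near a point with stabilizer $H_y$, the stack $[S/H]$ is \'etale locally the quotient of a faithful two-dimensional representation of $H_y$ \cite[Theorem 1.2]{AHR}. By (2), this representation has trivial determinant. So (1) and (2) imply that
\begin{equation}\label{local}
[S/H]\text{ is \'etale locally }[\mathbb A^2/\mu_n],\text{ with weights }(1,-1).
\end{equation}
With (3), it follows that $Y$ is an RDP K3 surface with singularities of type $A_{n-1}$. We use the notation $U,T,r$ of Section 2.1. The map $\pi\colon S\to Y$ is an $H$-torsor over $U$, and $\Pic(U)=\Pic([S/H])$ is the group of $H$-linearized line bundles on $S$.

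\begin{Lem}\label{basic}
Let $S$ carry a Calabi--Yau action.
\begin{enumerate}
\item $S$ is simply connected. The torsion subgroup of $\Pic(U)$ is $A$, and $\iota$ acts on it by $-1$.
\item Embed $H$ in an elliptic curve $E$, and let $\iota$ act on $E$ by $-1$. Then $X=(S\times E)/G$ is a Calabi--Yau threefold of type K with $\omega_X\cong\OO_X$. Its \'etale double covering $X'=(S\times E)/H$ satisfies $\pi_1(X')=\pi_1(E/H)$.
\end{enumerate}
\end{Lem}

\begin{proof}
A connected \'etale covering of $S$ of degree $d$ has $\chi(\OO)=2d$ and $h^0(\OO)=h^2(\OO)=1$, so $d=1$. A torsion line bundle on $S$ has $\chi=2$. It or its inverse therefore has a section, and it is trivial. The linearizations of $\OO_S$ form the group $A$. This proves (1).

The threefold $X'$ is an $E$-torsor over $[S/H]$, so it is smooth. The involution $\iota$ acts freely on it and fixes the nowhere vanishing form $\omega\wedge dz$, where $dz$ is an invariant form on $E$. The flat morphism $X'\to E/H$ has geometric fibers isomorphic to $S$, so it is an isomorphism on $\pi_1$. Since $\iota$ acts on $E/H$ by $-1$, we get $b_1(X)=0$ and $\hat q(X)=1$.
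\end{proof}

The converse is proved in Section 4.

\begin{Lem}[Key Lemma]\label{key}
Every Calabi--Yau threefold of type K arises as in Lemma \ref{basic}(2).
\end{Lem}

\subsection{Construction}

Let $\TT\subset\PP=\PP^1\times\PP^1$ be the torus with coordinates $s_1,s_2$. A sublattice $\Lambda\subset\Z^2$ of finite index defines a subgroup scheme $H\subset\TT$ with character group $A=\Z^2/\Lambda$. We use the following lattices, which encode the equivariant Horikawa models of \cite[Proposition 3.11]{HK}. The last two columns are justified in Proposition \ref{smooth}.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}\hline
H&\text{basis of }\Lambda&\Sing T&r=r(H)\\ \hline
1&(1,0),\ (0,1)&\emptyset&0\\
\mu_2&(1,-1),\ (1,1)&4A_1&4\\
\mu_3&(1,-1),\ (2,1)&3A_2&6\\
\mu_4&(1,-1),\ (2,2)&2A_3+A_1&7\\
\mu_5&(2,-1),\ (1,2)&2A_4&8\\
\mu_6&(2,-1),\ (2,2)&A_5+A_2+A_1&8\\
\mu_2\times\mu_2&(2,0),\ (0,2)&6A_1&6\\
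\mu_2\times\mu_4&(2,-2),\ (2,2)&2A_3+2A_1&8\\ \hline
\end{array}
\end{equation}
Let $\mathcal P_d$ be the space of Laurent polynomials $\sum c_\lambda s^\lambda$ with $\lambda\in\Lambda\cap[-d,d]^2$ and $c_\lambda=c_{-\lambda}$. We view them as sections of $\omega_\PP^{-d}=\OO(2d,2d)$. For $g\in\mathcal P_1$ and $\Phi\in\mathcal P_2$, define a double covering of $\PP$ in the total space of $\OO(2,2)$, with an involution, by
\begin{equation}\label{model}
S_{g,\Phi}\colon\ u^2+gu=\Phi,\qquad \iota(s_1,s_2,u)=(s_1^{-1},s_2^{-1},-u-g).
\end{equation}
Letting $H$ fix $u$, we obtain an action of $G$.

\begin{Prop}\label{exist}
Let $H$ be as in \eqref{table}, with $H=\mu_n$ if $p=2$. For general $(g,\Phi)$, the action of $G$ on $S=S_{g,\Phi}$ is a Calabi--Yau action.
\end{Prop}

\begin{proof}
We first prove that $[S/H]$ is smooth. Its $\TT$-torsor $\widehat S=(S\times\TT)/H$ is the family over $\TT/H$ obtained from \eqref{model} by replacing each $s^\lambda$ with $\tau^\lambda s^\lambda$, where $\tau\in\TT/H$. So it suffices to show, at each point of $S$, that either $S$ is smooth or the equation has a non-zero derivative in $\tau$. Only the locus $\Sigma=\{2u+g=0\}$ needs attention. We fix a general $g$ and examine the torus orbits of $\PP$.

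\emph{The torus.} Over $\TT$, the stack is the surface $u^2+gu=\Phi$ in $(\TT/H)\times\mathbb A^1$. The basis in \eqref{table} gives coordinates $\xi_1,\xi_2$ on $\TT/H$, and $\mathcal P_2$ contains $1$ and $\xi_i+\xi_i^{-1}$. Consider the part of $\Sigma$ where exactly $j$ of the $\xi_i$ differ from $\pm1$. It has dimension at most $j$, as the constant term of $g$ is general. Being singular at a given point of it imposes at least $j+1$ independent affine conditions on $\Phi$. So a general $\Phi$ gives no singular point.

\emph{The boundary lines, without the corners.} If $H=\mu_n$ with $n\le4$, then $(1,-1)\in\Lambda$. Thus $g$ does not vanish on the line, and $\Sigma$ has dimension at most one over it. Put $\xi=s_1/s_2$. As sections of $\OO(4,4)$, the elements $\xi^2+\xi^{-2}$ and $\xi+\xi^{-1}$ of $\mathcal P_2$ vanish to orders exactly $0$ and $1$ at each point of the orbit. Being singular therefore imposes at least two conditions, and a general $S$ is smooth there.

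In the other cases $g$ is a constant Laurent polynomial, so it vanishes on the boundary. For $\mu_5$, $\mu_6$ and $\mu_2\times\mu_4$, the points of $\Lambda$ on each side of $[-2,2]^2$ form a non-empty subset of a basis of $\Lambda$. A suitable derivative in $\tau$ then restricts to a single monomial on the line, and does not vanish on the orbit. For $\mu_2\times\mu_2$ we have $p\ne2$, and $\Phi$ has simple zeros on the line.

\emph{The corners.} Let $\lambda=(\pm2,\pm2)$ be the corresponding vertex. If $\lambda\in2\Lambda$, then $g^2+4\Phi\neq0$ at the corner, and $S\to\PP$ is \'etale there. Otherwise $g$ vanishes at the corner. If $\lambda\in\Lambda\setminus2\Lambda$, then $\lambda$ is primitive in $\Lambda$, and $c_\lambda\tau^\lambda$ has a non-zero derivative. If $\lambda\notin\Lambda$, which happens for $\mu_3,\mu_5,\mu_6$, then $\Lambda$ contains a point adjacent to $\lambda$ on a side of the square. So $\Phi$ vanishes to order exactly one, and $S$ is smooth there.

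This proves smoothness. The direct image of $\OO_S$ is $\OO_\PP\oplus\omega_\PP$, $H$-equivariantly. Hence $S$ is connected and satisfies conditions (2) and (3). It is reduced because $g^2+4\Phi\ne0$. It is irreducible because it is homeomorphic to the smooth stack $[S/H^0]$, where $H^0$ is the identity component. Finally, the fixed points of $\iota$ on $\PP/H$ are those with $\xi_i=\pm1$. At these points $g^2+4\Phi\ne0$, and $\iota$ exchanges the two values of $u$. This gives (4).
\end{proof}

\subsection{Work of Hashimoto and Kanazawa}

In characteristic zero, a Calabi--Yau action is an action on a smooth K3 surface for which $H$ is symplectic and every element of $G\setminus H$ is an Enriques involution. We need the following result.

\begin{Thm}[{\cite[Theorems 3.1 and 3.19, Proposition 3.11]{HK}}]\label{HK}
Let $S$ be a complex K3 surface with a Calabi--Yau action. Then $H$ appears in \eqref{table}. Up to an automorphism of $G$ preserving $H$, the surface $S$ is equivariantly deformation equivalent to a general $S_{0,\Phi}$.
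\end{Thm}

Let $a_1,a_2\in\Z^2/\Lambda$ be the images of the standard basis. Both are non-zero if $H\ne1$. Given an identification $A=\Z^2/\Lambda$, a \emph{Horikawa pair} on $S$ is a pair of $H$-invariant effective Cartier divisors $D_1,D_2$ such that
\begin{equation}\label{pair}
D_i^2=0,\qquad D_1D_2=2,\qquad D_i-\iota D_i=\operatorname{div}(s_i)
\end{equation}
for non-constant rational functions $s_i$ of weight $a_i$.

\begin{Lem}\label{pair0}
If $p=0$ and $H\ne1$, every Calabi--Yau action has a Horikawa pair for some identification $A=\Z^2/\Lambda$.
\end{Lem}

\begin{proof}
By the Lefschetz principle we may take $k=\C$. On $S_{0,\Phi}$, take $D_i=\{s_i=0\}$ and the linearized bundles $L_i=\OO(D_i)$. They have no higher cohomology, so $\chi(L_i)^H\ge1$. Their Chern classes are $G$-invariant, and hence stay of type $(1,1)$ under equivariant deformation. The $L_i$ therefore deform with their linearizations. The deformation preserves the intersection numbers, the character by which $L_i$ and $\iota^*L_i$ differ, the positivity of the degree, and $\chi(L_i)^H$. Positive degree gives $H^2(L_i)=0$, so $L_i$ still has an invariant section.
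\end{proof}

\subsection{Lifting}

\begin{Lem}\label{forms}
For a Calabi--Yau action, $H^0(S,\Omega^1_S)^H=0$.
\end{Lem}

\begin{proof}
If $H$ is \'etale, $S$ is a smooth K3 surface and has no $1$-forms \cite{RS}. So assume $p\mid|H|$. Choose $H\subset E$, and view $S$ as a fiber of $X'\to E/H$. There is an $H$-equivariant exact sequence
\[
0\to\OO_S\xrightarrow{\ \eta\ }\Omega^1_{X'}|_S\to\Omega^1_S\to0,
\]
where $\eta$ comes from an invariant form on $E/H$. In particular $\iota^*\eta=-\eta$. As $H^1(\OO_S)=0$, each invariant section of $\Omega_S^1$ lifts to an invariant section of $\Omega^1_{X'}|_S$.

Let $v$ be the vector field of the $E$-action on $X'$. It has a zero on $S$. Otherwise all stabilizers would have order prime to $p$, and an element of order $p$ in $A$ would give a non-trivial torsion line bundle on $Y$. The contraction with $v$ of a section of $\Omega^1_{X'}|_S$ is constant, so it is zero. Since $X'\to Y$ is an $E$-torsor over $U$, we obtain an injection
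\[
H^0(\Omega^1_{X'}|_S)^H\hookrightarrow V:=H^0(U,\Omega^1_U).
\]
It remains to prove that $V=k\eta$.

Let $V_0=V$ if $p=2$, and $V_0=V^\iota$ if $p$ is odd. For $\theta\in V_0$, the form $d\theta$ is a multiple of $\omega$. It vanishes, by Lemma \ref{enr}(2) in the first case and because $\iota^*\omega=-\omega$ in the second. So $\mathcal C$ acts on the finite-dimensional space $V_0$. Its kernel consists of locally exact forms, and thus embeds in the kernel of $F$ on $H^1(U,\OO_U)$. The latter is zero by \eqref{loccoh}, since singularities of type $A_n$ are $F$-pure. Hence $V_0$ has a basis of forms fixed by $\mathcal C$. The closed forms on $U$ fixed by $\mathcal C$ constitute the group
\[
H^1_{\rm fl}(U,\mu_p)=\Pic(U)[p]\cong\Z/p,
\]
on which $\iota$ acts by $-1$. For $p=2$ we get $\dim V\le1$, as required.

For odd $p$ we get $V^\iota=0$. Let $\theta\in V$. Then $\eta\wedge\theta$ is an $\iota$-invariant multiple of $\omega$, so it is zero. Thus $\theta=h\eta$ with $h\in k(T)$. Suppose that $h$ is not constant. Its polar divisor $D$ on $\widetilde T$ is nef and non-zero, so $\omega_{\widetilde T}(D)$ has a non-zero section by Riemann--Roch. Write the pullback of this section as $h'\omega$. Then $\iota^*h'=-h'$, and on $U$ the poles of $h'$ are bounded by those of $h$. Since $\eta$ vanishes along the polar divisor of $h$, the form $h'\eta$ is a non-zero element of $V^\iota$. This is a contradiction.
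\end{proof}

Put $W=W(k)$ if $p>0$, and $W=k$ if $p=0$. Let $\MM$ be the stack over $W$ of flat proper families of Calabi--Yau $G$-actions, equipped with an $\iota$-invariant ample section of the relative Picard scheme of $Y$. The conditions of Definition \ref{action} are open in flat proper families. By the usual Hilbert scheme construction, $\MM$ is algebraic and locally of finite type.

\begin{Prop}\label{smooth}
Let $S$ carry a Calabi--Yau action. Then $H$, $\Sing T$ and $r$ are as in \eqref{table}. For any polarization, $\MM$ is smooth over $W$ at $S$, of relative dimension $10-r$.
\end{Prop}

\begin{proof}
The obstructions to equivariant deformations of $S$ lie in $\Ext^2_G(\Omega^1_S,\OO_S)$, by \cite[Theorem 1.1]{Ol} applied to $[S/G]\to BG$. The complex $(\pi_*R\mathcal Hom(\Omega^1_S,\OO_S))^H$ descends along the \'etale map $\varpi\colon Y\to T$ to a complex $\mathcal K$. Since $H$ is linearly reductive, the obstruction group is $\mathbb H^2(T,\mathcal K)$.

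The complex $\mathcal K$ has cohomology in degrees $0$ and $1$, and $\mathcal H^1(\mathcal K)$ is supported in dimension at most one. Hence $\mathbb H^3(\mathcal K\otimes L)=0$ for every line bundle $L$. The trace $\varpi_*\OO_Y\to\OO_T$ is surjective with invertible kernel. So $\mathbb H^2(\mathcal K)$ is a quotient of
\[
\mathbb H^2(\mathcal K\otimes\varpi_*\OO_Y)=\Ext^2(\Omega^1_S,\OO_S)^H\cong\bigl(H^0(\Omega^1_S)^H\bigr)^\vee=0 .
\]

Next we show that the polarization extends to every deformation. Consider a deformation over an Artinian local ring $R'$ and a small extension $R'\to R$. Let $L$ be a line bundle on $Y_R$ whose restriction to $Y$ is $\iota$-invariant. Since $H^1(\OO_Y)=0$, there is an isomorphism $L\cong\iota^*L$. Its square is a unit of $R$. Adjoin to $R'$ a square root of a lift of this unit. After this faithfully flat base change, $L$ descends to $T_R$. The obstruction to extending $L$ then comes from $H^2(\OO_T)$, and vanishes by Lemma \ref{enr}(1).

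Thus $\MM$ is smooth over $W$, and $S$ has a projective equivariant lifting $\mathcal S$. Theorem \ref{HK}, applied to the generic fiber, shows that $H$ is in the table. The stack $[\mathcal S/H]$ is smooth over $W$ with linearly reductive stabilizers, so the coordinates in \eqref{local} lift. The completed local rings of $\mathcal S/H$ are therefore $W[[x_1,x_2]]^{\mu_n}$, and the two fibers have the same singularities. In characteristic zero these were determined by Nikulin \cite{Ni}, which gives the last two columns.

The dimension can also be computed over $\C$. There $H^2(S,\C)^H$ has dimension $22-2r$, and its $\iota$-invariant part has dimension $10-r$. The tangent space is the anti-invariant part of $H^{1,1}(S)^H$, of dimension $(12-r)-2$.
\end{proof}

\subsection{Uniqueness}

\begin{Lem}\label{generic}
Let $S$ be a geometric generic point of a component of $\MM_k$, defined over a field $K$. Then $T$ contains no curve of negative self-intersection.
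\end{Lem}

\begin{proof}
Suppose that $\widetilde Y$ is defined over an algebraically closed subfield $K_0$. Then so are its automorphisms, line bundles and $(-2)$-curves. The $H$-torsor over $U$ is determined by $A\to\Pic(U)$, it determines $S$, and the lifts of $\iota$ to $S$ form a torsor under $H$. So the whole point of $\MM_k$ is defined over $K_0$. By Proposition \ref{smooth}, Lemma \ref{count} applies to $\widetilde Y$ with $d\ge10-r>0$.

Let $M\subset\Num(\widetilde T)$ be the lattice of exceptional curves. Suppose that $T$ has a negative curve. Its strict transform and the exceptional curves form an ADE configuration, which spans a root lattice $M_1\supset M$ of rank $r+1$. The preimage of this configuration in $\widetilde Y$ consists of two disjoint copies. The differences of corresponding curves span $M_1(2)$, the lattice $M_1$ with doubled form. Let $N$ be the saturation of $\Num(\widetilde T)(2)\oplus M_1(2)$ in $\Pic(\widetilde Y)$. It has rank $11+r$. By Lemma \ref{count}(1), the map
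\[
c_1\colon N\otimes K\to H^1(\Omega^1_{\widetilde Y})
\]
has a non-zero kernel. This is impossible for $p=0$. It is also impossible for $p=2$. Indeed $\widetilde Y$ is then ordinary, so $H^1_{\text{\'et}}(\Omega^1_{\log})\otimes K\cong H^1(\Omega^1)$ by \cite[Proposition 7.3]{BK}, and $\Pic(\widetilde Y)/2$ injects into $H^1_{\text{\'et}}(\Omega^1_{\log})$.

Let $p$ be odd. The kernel lies in the radical of the intersection form on $N\otimes K$, which is defined over $\mathbb F_p$. We show that this radical has dimension at most one, contradicting Lemma \ref{count}(2).

If $p\nmid|H|$, then $p\nmid\disc M$, so $N\otimes\Z_p$ has a unimodular sublattice of corank one. If $p\mid|H|$, then $\Pic(U)$ has an anti-invariant element of order $p$. Hence $M(2)$ has an overlattice of index $p$ in $N$. For $H=\mu_5$ and $\mu_6$ we have $|\disc M|=25$ and $36$. The overlattice is then unimodular at $p$, and we conclude as before. For $H=\mu_3$, the root lattice $M_1$ has rank $7$, so $3^4\nmid\disc M_1$. It follows that $3^2\nmid\disc N$, which again suffices.
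\end{proof}

\begin{Prop}\label{horikawa}
Let $S$ carry a Calabi--Yau action, and assume that $T$ has no curve of negative self-intersection. Then, for some identification $A=\Z^2/\Lambda$, the surface $S$ is equivariantly isomorphic to some $S_{g,\Phi}$.
\end{Prop}

\begin{proof}
\emph{Step 1: $S$ has a Horikawa pair.} Let $H\ne1$. By Lemma \ref{pair0} we may assume $p>0$. Take a lifting $\mathcal S$ over a finite extension of $W$ whose generic fiber has a Horikawa pair. The stack $[\mathcal S/H]$ is regular, so the closures of the two divisors are Cartier. The special fiber is integral, so we can rescale $s_i$ to have neither a zero nor a pole along it. Then \eqref{pair} specializes to $S$. The restriction of $s_i$ is non-constant because $a_i\neq0$.

Let $H=1$. Then $T$ is an Enriques surface without $(-2)$-curves, and it has two half-fibers with intersection number one \cite{CDL}. A line bundle in the numerical class of a half-fiber has $h^0=1$, while its pullback to $S$ has $h^0\ge2$. So $\iota$ acts non-trivially on the two linear systems on $S$. Take for $D_i$ members that it moves.

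\emph{Step 2: $D_i$ and $\iota D_i$ are disjoint.} Let $Z$ be their common part, taken on the smooth stack $[S/H]$, and write $D_i=Z+Z'$. Then $Z'\ne0$, $\iota Z=Z$ and $\iota Z'\equiv Z'$. Every effective divisor on $T$ is nef, so $Z$ and $Z'$ are nef. From $D_i^2=0$ and the Hodge index theorem we get $Z\equiv cD_i$ with $0\le c<1$. For $j\ne i$ we have $ZD_j=2c$. The line bundles $\OO_S(Z)$ and $\OO_S(D_j)$ are $\iota$-invariant, so they descend to $S/\iota$, and $ZD_j$ is an even integer. Thus $Z=0$. Now $D_i\cdot\iota D_i=0$ gives disjointness.

\emph{Step 3: the equation.} Rescale $s_i$ so that $\iota^*s_i=s_i^{-1}$. By Step 2, $\phi=(s_1,s_2)\colon S\to\PP$ is an equivariant morphism of degree two. A curve contracted by $\phi$ would give a negative curve on $T$, so $\phi$ is finite. It is flat because $S$ is Cohen--Macaulay.

Duality shows that the line bundle $\phi_*\OO_S/\OO_\PP$ has square $\omega_\PP^2$, so it is $\omega_\PP$. Its second cohomology is $H^2(\OO_S)$, on which $H$ acts trivially and $\iota$ acts by $-1$. This determines its linearization. Since $H^1(\omega_\PP^{-1})=0$, there is an $H$-equivariant splitting $\phi_*\OO_S=\OO_\PP\oplus\omega_\PP$. Hence $S$ is given by
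\[
u^2+gu=\Phi,\qquad\iota^*u=-u+b,
\]
where $g,b\in H^0(\omega_\PP^{-1})^H$ and $\Phi\in H^0(\omega_\PP^{-2})^H$. Denote the substitution $s_i\mapsto s_i^{-1}$ by a bar. As $\iota$ is an involution preserving the equation,
\[
\bar b=b,\qquad g+\bar g=-2b,\qquad\bar\Phi-\Phi=b(b+\bar g).
\]
If $p\ne2$, complete the square so that $g=0$. Then $b=0$ and $\bar\Phi=\Phi$.

If $p=2$, then $\bar g=g$. Replacing $u$ by $u+e$ changes $b$ by $e+\bar e$, so we may assume that $b+g$ is a constant. We have $b(1,1)\ne0$, because $\iota$ has no fixed point over $(1,1)$. The last relation, evaluated at $(1,1)$, shows that the constant is zero. So $b=g$ and $\bar\Phi=\Phi$. In both cases we have obtained \eqref{model}.
\end{proof}

\subsection{Deformation Classes}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions follow from the Key Lemma, Lemma \ref{basic}, and Propositions \ref{exist} and \ref{smooth}. Note that $\mu_2\times\mu_2$ does not embed in an elliptic curve when $p=2$.

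\emph{The same group scheme gives one class.} The stack $\MM_k$ is smooth, so its connected components are irreducible. By Lemma \ref{generic} and Proposition \ref{horikawa}, the geometric generic point of each is a model \eqref{model}. After spreading out, so is some $k$-point. Thus, up to an automorphism of $H$, every Calabi--Yau action deforms to one of the $S_{g,\Phi}$. Those $S_{g,\Phi}$ that are Calabi--Yau actions are parametrized by an open subset of the affine space $\mathcal P_1\times\mathcal P_2$.

The pairs $(E,H\hookrightarrow E)$ also form a connected family. For $H=\mu_n$ this is the irreducibility of modular and Igusa curves \cite[Corollaries 10.9.2 and 12.6.2]{KM}. For the other two groups, every pair comes from a full level $4$ structure with prescribed Weil pairing, and these form a connected curve. Hence all the threefolds with a given $H$ are deformation equivalent.

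\emph{Different group schemes give different classes.} By Lemma \ref{basic}, $X'$ is the only \'etale double covering of $X$ with $b_1>0$. For $n$ invertible in $k$, its maximal abelian \'etale covering $X'_n$ of exponent $n$ is the pullback of multiplication by $n$ on $E/H$. By smooth and proper base change, $b_2(X'_n)$ is a deformation invariant of $X$.

Now $X'_n$ is the quotient of $S\times E$ by $H$, acting on $S$ through multiplication by $n$. The subgroup $nH\rtimes\langle\iota\rangle$ acts on $S$ by a Calabi--Yau action, because $H/nH$ is \'etale. Therefore
\[
b_2(X'_n)=1+b_2(S/nH)=23-2r(nH).
\]
If $p\ne2$, the pairs $(r(H),r(4H))$ are, in the order of \eqref{table},
\[
(0,0),\ (4,0),\ (6,6),\ (7,0),\ (8,8),\ (8,6),\ (6,0),\ (8,0),
\]
and they are distinct. If $p=2$, then $r(H)$ separates the six group schemes except for $\mu_5$ and $\mu_6$. These two are separated by $r(5H)$.
\end{proof}

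\section{Key Lemma}

\subsection{Preparation}

Let $X'=(S\times E)/H$ be as in Theorem \ref{alb}(1), and let $\pi\colon S\to Y=S/H$ be the quotient. Here $H$ is an arbitrary finite subgroup scheme of $E$. The surface $S$ is Gorenstein with $\omega_S\equiv0$, and $[S/H]=[X'/E]$ is smooth. The fibers of $\psi\colon X'\to Y$ are set-theoretically the $E$-orbits, and $\psi_*\OO_{X'}=\OO_Y$. In particular $Y$ is normal. Let $U$ be its smooth locus, and put $S_U=\pi^{-1}(U)$.

Finite subgroup schemes of $E$ over any algebraically closed extension of $k$ are defined over $k$. The generic stabilizer of $H$ therefore acts trivially on $S$, and so it is trivial. We need a form of the Hurwitz formula for $\pi$.

\begin{Lem}\label{hurwitz}
The line bundle $\omega_{S_U/U}$ has a section that vanishes exactly at the points with non-trivial stabilizer.
\end{Lem}

\begin{proof}
The map $S_U\to U$ is finite, flat and Gorenstein. Consider
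\[
\nu\colon Q'=H\times S_U\to Q=S_U\times_US_U,\qquad(h,x)\mapsto(hx,x).
\]
Both schemes are finite and flat over $S_U$, and $\nu$ is an isomorphism over its generic point. So $\OO_Q\subset\nu_*\OO_{Q'}$. Let $\mathfrak c$ be the conductor. By duality,
\[
\mathfrak c\cdot\nu^*\omega_{Q/S_U}\cong\omega_{Q'/S_U}\cong\OO_{Q'}.
\]
Hence $\nu^*\omega_{Q/S_U}$ has a section whose zero set is the preimage of the locus over which $\nu$ is not an isomorphism. The map $\nu$ is an isomorphism over $(x,x)$ if and only if its fiber there, the stabilizer of $x$, is trivial. Restrict the section to $\{1\}\times S_U$.
\end{proof}

\begin{Prop}\label{quotient}
Suppose that a non-trivial finite group $P$ acts freely on $X'$ and faithfully on $H^1(X',\Q_\ell)$. Then $Y$ is an RDP K3 surface and $\pi$ is a torsor over $U$. Moreover $P$ has order two, normalizes $E$, acts on it by $-1$, and acts freely on $Y$.
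\end{Prop}

\begin{proof}
Since $K_{X'}$ is nef, $X'$ is not ruled, and $\Aut^0(X')_{\rm red}$ is an abelian variety. It maps to $\Alb(X')$ with finite kernel \cite{Mu}, so it equals $E$. Thus $P$ normalizes $E$, acts faithfully on it, and acts on $Y$. If an element $\gamma\ne1$ fixed a point of $Y$, it would act on the corresponding $E$-orbit with non-trivial linear part. It would then have a fixed point on $X'$. So $P$ acts freely on $Y$ and on its minimal resolution $\rho\colon\widetilde Y\to Y$. In particular $|P|$ divides $\chi(\OO_{\widetilde Y})$.

A morphism from $\widetilde Y$ to an abelian variety induces one from $X'$. The latter factors through $E/H$ and contracts the $E$-orbits, so it is constant. Hence $b_1(\widetilde Y)=0$. As $\chi(\OO_{\widetilde Y})\ne1$, the surface $\widetilde Y$ is not rational. Therefore $\kappa(\widetilde Y)\ge0$, and a multiple of $K_Y$ is effective.

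Let $D\subset U$ be a general hyperplane section of $Y$. By Lemma \ref{hurwitz},
\[
-|H|\,K_YD=\deg\bigl(\omega_{S_U/U}|_{\pi^{-1}(D)}\bigr)\ge0,
\]
with equality only if $H$ acts freely over $U$. So equality holds, and $K_Y$ is torsion. We have $K_{\widetilde Y}=\rho^*K_Y-\Delta$ with $\Delta\ge0$, and $\kappa(\widetilde Y)\ge0$ forces $\Delta=0$. Thus $Y$ has rational double points, and $\widetilde Y$ is a K3 or an Enriques surface \cite{BM}. Since $|P|$ divides $\chi(\OO_{\widetilde Y})$, it is a K3 surface and $|P|=2$.
\end{proof}

\subsection{Proof of the Key Lemma}

Let $X$ be of type K. Choose a Galois \'etale covering with $q=1$, and divide it by the subgroup acting trivially on $H^1(-,\Q_\ell)$. We obtain $X=X'/P$ as in Proposition \ref{quotient}, with $P\ne1$ because $b_1(X)=0$. Write $P=\langle\iota\rangle$. Take for $S$ the fiber over a fixed point of $\iota$ on $E/H$. Then $G=H\rtimes\langle\iota\rangle$ acts on $S$, and $X=(S\times E)/G$.

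Conditions (1) and (4) of Definition \ref{action} hold. Over $U$, the map $\pi$ is a torsor under a commutative group scheme, so $\omega_S\cong\pi^*\omega_Y$ equivariantly there. As $S$ is Cohen--Macaulay, this gives (2). It remains to show that $H$ is diagonalizable and that $H^1(\OO_S)=0$.

Let $H^0\subset H'\subset H$. The threefold $(S\times E)/H'$ is \'etale over $X'$, so it has $q=1$. This is where we use $\hat q(X)=1$. By Proposition \ref{quotient}, $S/H'$ is an RDP K3 surface with free involution, and $H'$ acts freely over its smooth locus. If $p=0$, taking $H'=1$ finishes the proof. Assume $p>0$.

\emph{Step 1: the order of $H/H^0$ is prime to $p$.} Otherwise choose $H'$ with $H/H'\cong C_p$. The action of $G/H'$ on $S/H'$ contradicts Lemma \ref{wild}.

For the remaining steps we replace $H$ by $H^0$, and $Y$ by $S/H^0$. We may assume $H\ne1$.

\emph{Step 2: $H\cong\mu_m$ with $m=p^e$.} Otherwise $E$ is supersingular and $H$ has a quotient $\alpha_p$. The induced $\alpha_p$-torsor over $U$ is a quotient of $S_U$. It is therefore reduced, and hence non-trivial. Its class is a non-zero element
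\[
\zeta\in H^1_{\rm fl}(U,\alpha_p)=\Ker\bigl(F\colon H^1(U,\OO_U)\to H^1(U,\OO_U)\bigr).
\]
Since $\iota$ inverts $H$, we have $\iota^*\zeta=-\zeta$. This contradicts Lemma \ref{enr}(3).

\emph{Step 3: $H^1(\OO_S)=0$.} Write $\pi_*\OO_S=\bigoplus_{a\in\Z/m}\LL_a$. The $\LL_a$ are reflexive of rank one, and their $m$-th reflexive powers are trivial. For $a\ne0$ we have $H^0(\LL_a)=H^2(\LL_a)=0$.

If $p=2$, then $\OO_Y\to F^e_*\OO_Y$ splits by Lemma \ref{enr}(2). Tensoring with $\LL_a$ and taking reflexive hulls makes $\LL_a$ a direct summand of $F^e_*\OO_Y$. So $H^1(\LL_a)=0$.

Let $p$ be odd. By \eqref{local}, a singular point $y$ has type $A_{n_y-1}$, where $n_y\mid m$, and $\Z/m$ surjects onto its local class group $\Z/n_y$. Let $a_y\in\{0,\dots,n_y-1\}$ be the local class of $\LL_a$. Riemann--Roch on $\widetilde Y$ gives the usual formula (cf.\ \cite[Theorem 9.1]{Re})
\[
\chi(\LL_a)=2-\sum_{y\in\Sing Y}\frac{a_y(n_y-a_y)}{2n_y}.
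\]
The points $y$ and $\iota y$ contribute equally. So for $a\ne0$,
\begin{equation}\label{rr}
2+h^1(\LL_a)=\sum_{y\in\Sing T}\frac{a_y(n_y-a_y)}{n_y},\qquad\text{while}\qquad\sum_{y\in\Sing T}(n_y-1)\le9.
\end{equation}
Taking $a=m/p$ shows that some $n_y$ equals $m$. Hence $m\le9$. If $m=7$ or $9$, then $T$ has only one singular point, and choosing $a$ with $a_y=1$ violates \eqref{rr}. If $m=5$, the first sum has at most two terms, each at most $6/5$. If $m=3$, it has at most four terms, each at most $2/3$. In both cases the sum is less than $3$, so $h^1(\LL_a)=0$. This proves the Key Lemma.\qed

\section{Properties}

\begin{Thm}\label{properties}
Let $X=(S\times E)/G$ be a Calabi--Yau threefold of type K in characteristic $p>0$.
\begin{enumerate}
\item $\omega_X\cong\OO_X$. Moreover $H^1(X,\OO_X)=0$ if and only if $p\ne2$.
\item $X$ has a smooth projective lifting to $W(k)$.
\item $X$ is an \'etale quotient of the product of a K3 surface and an elliptic curve if and only if $p\nmid|H|$. This holds for three classes if $p=2$, six if $p=3$, seven if $p=5$, and all eight if $p\ge7$.
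\end{enumerate}
\end{Thm}

\begin{proof}
(1) The first assertion is in Lemma \ref{basic}. If $p\ne2$, then $G$ is linearly reductive and $H^1(\OO_X)=H^1(\OO_E)^G=0$. If $p=2$, the \'etale covering $X'\to X$ gives a non-zero Artin--Schreier class.

(2) By Proposition \ref{smooth}, $S$ has a projective equivariant lifting $\mathcal S$. Since $H$ is diagonalizable, its embedding in $E$ extends to any lifting $\mathcal E$. The free quotient $(\mathcal S\times\mathcal E)/G$ lifts $X$.

(3) If $p\nmid|H|$, then $S$ is a smooth K3 surface and $G$ is \'etale. Conversely, a product of a K3 surface and an elliptic curve that is \'etale over $X$ has $b_1>0$, so it covers $X'$. By Lemma \ref{basic} it is pulled back from $E/H$, and its Albanese fiber is $S$. Thus $S$ is a smooth K3 surface. It has no vector fields \cite{RS}, so $H$ is \'etale.
\end{proof}

In particular, if one includes $H^1(X,\OO_X)=0$ in the definition, there are exactly eight classes of type K in every characteristic other than $2$, and none in characteristic $2$. We close by showing that the division into the two types of \cite{OS} persists in every characteristic.

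\begin{Prop}\label{dichotomy}
A Calabi--Yau threefold $X$ with $\hat q(X)>0$ is either of type K or an \'etale quotient of an abelian threefold.
\end{Prop}

\begin{proof}
By Theorem \ref{alb} it suffices to exclude $\hat q(X)=2$. In that case $X=X'/\Gamma$ for a Galois \'etale covering with $q(X')=2$, and the reduced Albanese fibers of $X'$ are irreducible rational curves. An automorphism of such a curve has a fixed point. So a non-trivial element of $\Gamma$ has no fixed point on the Albanese surface $B$. For every non-trivial linear part $\gamma$, the image $I_\gamma=(\gamma-1)B$ is therefore an elliptic curve. Its complement $I_\gamma^\perp$ for an invariant polarization is the reduced identity component of $\Ker(\gamma-1)$.

Suppose that $I_\gamma\ne I_\delta$. If $\gamma x=\delta x$, then $(\gamma-1)x=(\delta-1)x$ lies in the finite set $I_\gamma\cap I_\delta$. Since $I_\gamma^\perp\cap I_\delta^\perp$ is also finite, $\delta^{-1}\gamma-1$ has finite kernel. This is a contradiction. Hence all $I_\gamma$ coincide, and every linear part fixes their common complement. Then $b_1(X)>0$, which is again a contradiction.
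\end{proof}

\end{document}
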